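\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal averages with sign-changing densities]{Fourier decay and maximal averages over hypersurfaces with sign-changing densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure with smooth complex density on a hypersurface, whose Fourier transform decays to order $q<1/2$. We show that the range $p>1/q$ for the maximal operator, conjectured by Iosevich and Sawyer for nonnegative densities, fails for real densities for every such $q$. The best exponent valid in all dimensions is exactly $2/q$ for the maximal operator of $|\mu|$, and lies between $2/q-2$ and $2/q-1/(1-q)$ for that of $\mu$. The upper bounds combine sublevel set estimates for the Hessian with local smoothing estimates coming from cone decoupling.
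\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a smooth hypersurface in $\rr^d$, $d\ge2$, with surface measure $d\sigma$. A density $\psi\in C_c^\infty(S)$ determines a measure $d\mu=\psi\,d\sigma$ and a maximal operator
\[
\cM_\mu f(x)=\sup_{t>0}\Big|\int f(x-ty)\,d\mu(y)\Big| .
\]
Ever since Stein's spherical maximal theorem \cite{St76}, $L^p$ bounds for $\cM_\mu$ have been derived from the behavior of $\widehat\mu$ at infinity. We ask how much this behavior gives when nothing else is known about $S$ or $\psi$.

\begin{defn}[Fourier Decay]\label{decaydef}
A finite complex measure $\mu$ has {\bf\emph{decay of order $q$}} if $|\widehat\mu(\xi)|\le C(1+|\xi|)^{-q}$ for all $\xi\in\rr^d$.
\end{defn}

When $q>1/2$, decay of order $q$ implies that $\cM_\mu$ is bounded on $L^p$ for $p>1+\frac1{2q}$; see Greenleaf \cite{Gr81} and Rubio de Francia \cite{Ru86}. The sign of $\psi$ plays no role in this theorem. For $0<q\le1/2$ the expected range is $p>1/q$. This was conjectured by Stein for $q=1/2$ and by Iosevich and Sawyer \cite{IoSa97} for $q<1/2$, the density being understood to be nonnegative. The planar case was treated by Bourgain \cite{Bo86} and Iosevich \cite{Io94}. Ikromov, Kempe and M\"uller \cite{IkKeMu10} treated $d=3$ under a transversality condition, and a class of hypersurfaces in $\rr^4$ was recently handled in \cite{IkTo26}. In arbitrary dimension, Oh \cite{Oh25} proved Stein's case $q=1/2$. Extending results of Sogge and Stein \cite{SoSt85} and Sogge \cite{So95}, he also used cone decoupling to show that $\cM_\mu$ is bounded for $p>\max\{4k-4,6\}$ if $S$ has type $k$. The type is not controlled by $q$ alone, as it can be of size $(d-1)/q$.

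In this paper we study the range $q\le1/2$ in the generality of the theorem for $q>1/2$, that is, for all smooth densities. A simple example shows that the answer is then different. In $\rr^3$ let
\begin{equation}\label{model}
\int f\,d\mu=\iint f\big(x,y,1+(y-x^2)^{12}\big)\,(y-x^2)\,\chi(x)\chi(y-x^2)\,dx\,dy,
\end{equation}
where $\chi$ is an even bump function. The surface is flat along a parabola, and the contributions to $\widehat\mu$ from the two sides of the parabola cancel. A horizontal frequency large enough to disturb this cancellation produces oscillation along the parabola. As a result $\mu$ has decay of order $5/24$. Yet $\cM_\mu$ is unbounded on $L^p$ for all $p<5$, and $5>24/5$.

Replacing the parabola by a complex quadric, and the odd factor by a harmonic polynomial of high degree, amplifies this effect. We also consider the larger operator $\cM_{|\mu|}$, which agrees with $\cM_\mu$ when $\psi\ge0$.

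\begin{thm}\label{negthm}
Let $0<q<1/2$ and $p\ge1$. In each of the following cases there is a real density on the graph of a polynomial in $\rr^d$ such that $\mu$ has decay of order $q$ and the stated operator is unbounded on $L^p(\rr^d)$.
\begin{enumerate}
\item[(a)] The operator $\cM_\mu$, if $p<\frac2q-2$ and $d$ is large enough in terms of $p,q$.
\item[(b)] The operator $\cM_{|\mu|}$, if $p<\frac2q$ and $d$ is large enough in terms of $p,q$.
\item[(c)] The operator $\cM_\mu$, if $q<\frac18$, $p\le\frac5{4q}-2$, and $d\ge3$ is arbitrary.
\end{enumerate}
\end{thm}

All three ranges contain exponents $p>1/q$. Our second theorem shows that the loss is never worse than a factor of two. It requires no finite type or transversality assumption.

\begin{thm}\label{posthm}
Let $S\subset\rr^d$ be a smooth hypersurface, let $\psi\in C_c^\infty(S)$ be complex-valued, and suppose that $\mu$ has decay of order $q$, where $0<q\le1/2$. Put $\theta=0$ if $d=2$, and
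\[
\theta=\frac{d-2}{d-1-2q}\qquad\text{if } d\ge3 .
\]
\begin{enumerate}
\item[(a)] $\cM_{|\mu|}$ is bounded on $L^p(\rr^d)$ for $p>\frac{1+\theta}q$.
\item[(b)] $\cM_\mu$ is bounded on $L^p(\rr^d)$ for $p>p_d(q):=\frac1q\big(1+\theta\,\frac{1-2q}{1-q}\big)$.
\end{enumerate}
\end{thm}

Since $p_d(q)=1/q$ when $d=2$ or $q=1/2$, the range $p>1/q$ does hold for complex densities in these two cases. By Theorem \ref{negthm}, $d=2$ is the only dimension in which it holds for all $q\le 1/2$, and $q=1/2$ is the only such order for which it holds in all dimensions. As $\theta<1$ for $q<1/2$, the two theorems also give the following.

\begin{cor}\label{maincor}
Let $0<q<1/2$. Decay of order $q$ implies the $L^p$ boundedness of $\cM_{|\mu|}$, for all smooth densities on hypersurfaces in all dimensions, if and only if $p\ge2/q$. The infimum $P(q)$ of the exponents with the same property for $\cM_\mu$ satisfies
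\[
\frac2q-2\le P(q)\le\frac2q-\frac1{1-q}.
\]
\end{cor}

We do not determine $P(q)$ exactly; the two bounds differ by less than $1$. We also stress that our examples depend on a change of sign, so the conjecture for nonnegative densities is neither proved nor disproved here.

The work closest to Theorem \ref{posthm} is \cite{Oh25}. As in that paper, we cover $S$ by balls on which the Hessian is essentially constant, and treat each ball by the decoupling inequality of Wolff \cite{Wo00} and Bourgain and Demeter \cite{BoDe15} for cones in $\rr^3$. The additional difficulty is that the restriction of $\mu$ to a curved union of such balls need not inherit the decay of $\mu$. We bound the mass of these unions through the positive measure $|\psi|^2d\sigma$, which does inherit it, and we use the $L^2$ bound supplied by the decay hypothesis only for the undecomposed measure.

Theorem \ref{negthm} is proved in Section \ref{examples}. Section \ref{setup} contains standard reductions. In Section \ref{decomposition} we construct the balls and state the main estimate, Proposition \ref{mainprop}. We deduce it from a bound for the masses of the balls and a bound for a single ball, which are established in Sections \ref{masssection} and \ref{decouplingsection}. Section \ref{conclusion} completes the proof of Theorem \ref{posthm}.

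\section{The Examples}\label{examples}

Symbols introduced in this section are not used later. Let $\ff$ be $\rr$ or $\cc$, and let $c=\dim_\rr\ff$. Let $K$ be a positive even integer and $l$ a positive integer, with $l=1$ if $\ff=\rr$. We identify $\ff^l\times\ff\times\rr$ with $\rr^d$, where $d=cl+c+1$, and set
\[
Q(x)=x_1^2+\dots+x_l^2\quad(x\in\ff^l),\qquad H(z)=\Re(z^l)\quad(z\in\ff).
\]
Fix an even $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Define
\begin{equation}\label{exampledef}
\int f\,d\mu=\int_{\ff}\int_{\ff^l}f\big(x,Q(x)+z,1+|z|^K\big)H(z)\chi(|x|)\chi(|z|)\,dx\,dz .
\end{equation}
This measure has a smooth, real, compactly supported density on the graph of the polynomial $1+|y-Q(x)|^K$. The case $\ff=\rr$, $K=12$ is \eqref{model}.

\subsection{Fourier decay}

\begin{lem}\label{exampledecay}
If $\ff=\cc$ and $K>4l+4$, then $\mu$ has decay of order $\frac{2l+2}K$. If $\ff=\rr$ and $K>6$, then $\mu$ has decay of order $\frac5{2K}$.
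\end{lem}

\begin{proof}
We first note that for $0<s<K/2$,
\begin{equation}\label{vdc}
\sup_{b\in\rr}\Big|\int_0^\infty e^{i(br-\tau r^K)}r^{s-1}\chi(r)\,dr\Big|\lesssim(1+|\tau|)^{-s/K}.
\end{equation}
Indeed, van der Corput's lemma for second derivatives \cite[Ch.~VIII]{St93} bounds the integral over $[R,2R]$ by a constant times $R^s\min\{1,(|\tau|R^K)^{-1/2}\}$, and we sum over dyadic $R\le1$.

The Fourier transform factors as $\widehat\mu(\xi,\eta,\tau)=e^{-i\tau}I_1(\xi,\eta)I_2(\eta,\tau)$, where
\begin{align*}
I_1(\xi,\eta)&=\int_{\ff^l}e^{-i\Re(\bar\xi\cdot x+\bar\eta Q(x))}\chi(|x|)\,dx,\\
I_2(\eta,\tau)&=\int_\ff e^{-i\Re(\bar\eta z)-i\tau|z|^K}H(z)\chi(|z|)\,dz .
\end{align*}
All eigenvalues of the real quadratic form $\Re(\bar\eta Q)$ have modulus $|\eta|$. Stationary phase when $|\xi|\le4|\eta|$, and integration by parts otherwise, give
\begin{equation}\label{I1}
|I_1(\xi,\eta)|\lesssim(1+|\xi|+|\eta|)^{-cl/2}.
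\end{equation}
Since $I_2$ is bounded and $cl/2\ge1/2$, it remains to prove the asserted decay in $\tau$.

Suppose $\ff=\cc$ and write $\eta=|\eta|e^{i\phi_0}$. The classical formulas for the Bessel function $J_l$ give
\begin{gather*}
\int_0^{2\pi}e^{-ir|\eta|\cos(\phi-\phi_0)}\cos(l\phi)\,d\phi=2\pi(-i)^l\cos(l\phi_0)J_l(r|\eta|),\\
J_l(\rho)=c_l\,\rho^l\int_{-1}^1e^{i\rho v}(1-v^2)^{l-1/2}\,dv .
\end{gather*}
We write $I_2$ in polar coordinates, insert these formulas, and apply \eqref{vdc} with $s=2l+2$. This yields $|I_2|\lesssim|\eta|^l(1+|\tau|)^{-(2l+2)/K}$. The factor $|\eta|^l$ is absorbed by \eqref{I1}.

Suppose $\ff=\rr$. Then
\[
I_2=-2i\int_0^\infty\sin(\eta r)e^{-i\tau r^K}r\chi(r)\,dr .
\]
Writing the sine as a difference of exponentials, \eqref{vdc} gives $|I_2|\lesssim(1+|\tau|)^{-2/K}$. Writing instead $\sin(\eta r)=\frac{\eta r}2\int_{-1}^1e^{i\eta rv}\,dv$, it gives $|I_2|\lesssim|\eta|(1+|\tau|)^{-3/K}$. The geometric mean of these bounds is $|\eta|^{1/2}(1+|\tau|)^{-5/(2K)}$, and again \eqref{I1} absorbs the power of $|\eta|$.
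\end{proof}

\subsection{Lower bounds for the maximal operators}
We adapt two familiar tests, the focusing example for local smoothing and the thin slab.

\begin{lem}\label{examplelower}
Let $1\le p<\infty$. If $\cM_\mu$ is bounded on $L^p$, then $p\ge\frac{K-cl-1}{l+c}$. If $\cM_{|\mu|}$ is bounded on $L^p$, then $p\ge\frac K{l+c}$. Both statements remain true if the supremum is restricted to $1\le t\le2$.
\end{lem}

\begin{proof}
After a reflection we may work with the averages $\int F(X+tY)\,d\mu(Y)$. At the point $X=(x_0,y_0,-t)$ we use the dilation $t$, so that for $Y$ as in \eqref{exampledef}
\begin{equation}\label{orbit}
X+tY=\big(x_0+tx,\ y_0+tQ(x)+tz,\ t|z|^K\big).
\end{equation}
Let $\chi_1\in C_c^\infty(\rr)$ be nonnegative and equal to $1$ on $[-2^{K+1},2^{K+1}]$, and let $G(z)=H(z)\chi(|z|)$. For small $\delta>0$ put
\[
F(x,y,s)=G\Big(\frac{y-Q(x)}\delta\Big)\chi_1(|x|)\chi_1(\delta^{-K}s),\qquad\text{so that }\ \|F\|_p^p\approx\delta^{c+K}.
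\]
Suppose $|x_0|,|y_0|\le\eps\delta$ and $1\le t\le1+\eps\delta$, where $\eps$ is a small constant. For $|x|,|z|\le1$,
\[
y_0+tQ(x)+tz-Q(x_0+tx)=z+O(\eps\delta).
\]
Thus $F(X+tY)$ vanishes unless $|z|\le2\delta$, and in that case it equals $G(z/\delta)+O(\eps)$. Rescaling $z$, we find for small $\delta$ that
\[
\int F(X+tY)\,d\mu(Y)=\delta^{l+c}\Big(\int_{\ff^l}\chi(|x|)\,dx\int_\ff H(z)^2\chi(|z|)\,dz+O(\eps)\Big)\gtrsim\delta^{l+c}.
\]
These points $X$ fill a set of measure $\approx\delta^d$. Boundedness therefore forces $\delta^{(l+c)p+d}\lesssim\delta^{c+K}$ as $\delta\to0$, which is the first assertion.

For the second, take $F(x,y,s)=\chi_1(|x|)\chi_1(|y|)\chi_1(\delta^{-K}s)$, so that $\|F\|_p\approx\delta^{K/p}$. If $|x_0|,|y_0|\le1$ and $1\le t\le2$, then \eqref{orbit} gives
\[
\int F(X+tY)\,d|\mu|(Y)\gtrsim\int_{|z|\le\delta}|H(z)|\,dz\approx\delta^{l+c}.
\]
Hence boundedness forces $\delta^{l+c}\lesssim\delta^{K/p}$.
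\end{proof}

\subsection{Proof of Theorem \ref{negthm}}
An example in $\rr^d$ yields one in each $\rr^{d+d'}$, namely $\mu\otimes\chi(|x''|)\,dx''$. The decay is preserved. So are the lower bounds, because they use only $1\le t\le2$ and we may multiply the test functions by $\chi_1(|x''|)$.

For (a) and (b) take $\ff=\cc$, and let $K$ be the largest even integer not exceeding $(2l+2)/q$. Since $q<1/2$, we have $K>4l+4$ for large $l$, and then $\mu$ has decay of order $q$ by Lemma \ref{exampledecay}. As $l\to\infty$, the two exponents in Lemma \ref{examplelower} satisfy
\[
\frac{K-2l-1}{l+2}\longrightarrow\frac2q-2,\qquad\frac K{l+2}\longrightarrow\frac2q .
\]
For (c) take $\ff=\rr$, and let $K$ be the largest even integer not exceeding $\frac5{2q}$. Then $K\ge20$, the measure has decay of order $q$, and $\frac{K-2}2>\frac5{4q}-2$. \qed

\section{Standard Reductions}\label{setup}

We now turn to Theorem \ref{posthm}. Multiplying $\mu$ by a function in $C_c^\infty(\rr^d)$ convolves $\widehat\mu$ with a Schwartz function, and so preserves decay of order $q$. After a partition of unity and a rotation we may therefore assume that
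\[
\int f\,d\mu=\int_{\rr^n}f(\Gamma(u))\psi(u)\,du,\qquad\Gamma(u)=(u,\gamma(u)),\quad n=d-1,
\]
where $\gamma,\psi\in C_c^\infty(\rr^n)$ and $\gamma$ is real. Implicit constants may depend on $\gamma$, $\psi$ and the exponents involved. We write $\xi=(\xi',\xi_d)$.

If $a\in C_c^\infty(\rr^n)$ and $\ell$ is a real affine function, Fourier inversion for $a$ expresses the following integral as a superposition of values $\widehat\mu(\xi',\tau)$. Hence
\begin{equation}\label{wiener}
\Big|\int e^{-i\tau(\gamma-\ell)}a\,\psi\,du\Big|\lesssim\|\widehat a\|_1|\tau|^{-q}.
\end{equation}
The choice $a=\bar\psi$ produces a positive measure, to which the usual passage from decay to sublevel sets applies (cf.\ \cite{CaChWr99}).

\begin{lem}\label{slab}
Uniformly in the affine function $\ell$ and in $\delta>0$,
\[
\int_{|\gamma-\ell|\le\delta}|\psi|^2\,du\lesssim\delta^q .
\]
\end{lem}

\begin{proof}
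Take $\phi\in C_c^\infty(\rr)$ with $\phi\ge\mathbf 1_{[-1,1]}$. By Fourier inversion and \eqref{wiener},
\[
\int\phi\Big(\frac{\gamma-\ell}\delta\Big)|\psi|^2\,du\lesssim\int|\widehat\phi(\tau)|\,|\tau/\delta|^{-q}\,d\tau\lesssim\delta^q .\qedhere
\]
\end{proof}

Let $P_k$, $k\in\zz$, be smooth Littlewood--Paley projections to $|\xi|\approx2^k$, all dilates of $P_0$. For an integrable amplitude $a$ supported within distance $1$ of $\supp\psi$, define
\begin{gather*}
\cA_t[a]f(x)=\int f(x-t\Gamma(u))a(u)\,du,\\
\cM[a]f=\sup_{t>0}|\cA_t[a]f|,\qquad M_k[a]f=\sup_{1\le t\le2}|\cA_t[a]P_kf| .
\end{gather*}
We write $\|T\|_p$ for the norm of an operator $T$ on $L^p(\rr^d)$. The next lemma is well known.

\begin{lem}\label{reduction}
Let $2\le p<\infty$ and $k\ge1$. Let $L_{k,p}(a)$ be the norm of $f\mapsto\cA_t[a]P_kf$ from $L^p(\rr^d)$ to $L^p(\rr^d\times[1,2])$. Then
\begin{align}
\|M_k[a]\|_p&\lesssim2^{k/p}\Big(L_{k,p}(a)+\sum_{i=1}^dL_{k,p}(\Gamma_ia)\Big),\label{sobolev}\\
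\|\cM[a]\|_p&\lesssim\|a\|_1+\sum_{k\ge1}\|M_k[a]\|_p .\label{global}
\end{align}
\end{lem}

\begin{proof}
We have $\partial_t\cA_t[a]P_kf=-\sum_i\cA_t[\Gamma_ia]\partial_iP_kf$, and $\partial_iP_kf=2^kP_kf_i$ with $\|f_i\|_p\lesssim\|f\|_p$. So \eqref{sobolev} follows from H\"older's inequality and
\[
\sup_{[1,2]}|G|^p\le\int_1^2|G|^p+p\int_1^2|G|^{p-1}|G'|.
\]

For $2^{-i}\le t\le2^{1-i}$, split $f$ into $\sum_{k\ge1}P_{i+k}f$ and a low frequency part. The latter contributes at most a constant times $\|a\|_1$ times the Hardy--Littlewood maximal function of $f$. Let $\widetilde P_i$ be projections with $\widetilde P_iP_i=P_i$. By scaling,
\[
\Big\|\sup_i\sup_{2^{-i}\le t\le2^{1-i}}|\cA_t[a]P_{i+k}f|\Big\|_p^p\le\|M_k[a]\|_p^p\sum_i\|\widetilde P_{i+k}f\|_p^p\lesssim\|M_k[a]\|_p^p\,\|f\|_p^p ,
\]
where the last step uses $p\ge2$. Summing in $k$ gives \eqref{global}.
\end{proof}

\section{Decomposition into Balls}\label{decomposition}

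Put
\[
\beta=\frac q{1+\theta}.
\]
Let $0<\eps<\min\{\beta,1/8\}$, and let $N\ge\max\{d+2,2/\eps\}$ be an integer at least as large as the number $N_0(\eps)$ in Theorem \ref{smoothing} below. From now on constants may also depend on $\eps$ and $N$.

Let $D_k(u)$ be the norm of the $k$-th derivative of $\gamma$ at $u$, viewed as a multilinear form. Let $A\ge1$ be a common upper bound for $D_1,\dots,D_N$. Write $\kappa=D_2$. On the open set $U=\{\kappa>0\}$ define a width and a height by
\begin{equation}\label{wdef}
w(u)=\min\Big\{\Big(\frac{\kappa(u)}A\Big)^{\frac1{N-2}},\ \min_{3\le k<N}\Big(\frac{\kappa(u)}{D_k(u)}\Big)^{\frac1{k-2}}\Big\},\qquad h(u)=\kappa(u)w(u)^2,
\end{equation}
where a quotient with zero denominator is $+\infty$. Thus
\begin{equation}\label{basic}
w\le1,\qquad Aw^N\le h\le Aw^2,\qquad D_kw^k\le h\quad(2\le k<N).
\end{equation}

\begin{lem}\label{slow}
Let $u\in U$ and $|v-u|\le w(u)/10$. Then $v\in U$, $\frac15\le w(v)/w(u)\le5$, and
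\[
\|\nabla^2\gamma(v)-\nabla^2\gamma(u)\|\le\tfrac3{10}\kappa(u),\qquad D_k(v)\le3h(u)w(u)^{-k}\quad(2\le k\le N).
\]
\end{lem}

\begin{proof}
The bound for $D_k(v)$ follows from Taylor's formula and \eqref{basic}, and the case $k=3$ gives the bound for the Hessian. In particular $\kappa(v)\ge\frac7{10}\kappa(u)$. Inserting these bounds in \eqref{wdef} gives $w(v)\ge w(u)/5$. If $w(v)\ge w(u)$ we may exchange $u$ and $v$, and obtain $w(v)\le5w(u)$.
\end{proof}

So $w$ defines a slowly varying metric on $U$. By \cite[Theorem 1.4.10]{Ho90}, $U$ has a cover with bounded overlap by balls $B_\nu=B(u_\nu,w_\nu/20)$, where $w_\nu=w(u_\nu)$, and a partition of unity $0\le\chi_\nu\in C_c^\infty(B_\nu)$ with $|\partial^\alpha\chi_\nu|\lesssim w_\nu^{-|\alpha|}$. We keep only the balls that meet $\supp\psi$. Define the height and the mass of $B_\nu$ by
\[
h_\nu=h(u_\nu),\qquad m_\nu=\int_{B_\nu}|\psi|\,du+h_\nu|B_\nu| .
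\]
Let $T$ be the Taylor polynomial of $\psi$ of degree $N-1$ at $u_\nu$. On the doubled ball $2B_\nu$ we have $w_\nu^{|\alpha|}|\partial^\alpha(\psi-T)|\lesssim w_\nu^N\le h_\nu$ for $|\alpha|\le N$. Since all norms on polynomials of degree less than $N$ are equivalent, rescaling gives
\begin{equation}\label{psibound}
\sup_{2B_\nu}|\partial^\alpha\psi|\lesssim\frac{m_\nu}{|B_\nu|}\,w_\nu^{-|\alpha|},\qquad|\alpha|\le N .
\end{equation}
We call $a\in C_c^\infty(B_\nu)$ \emph{normalized} if $|\partial^\alpha a|\le|B_\nu|^{-1}w_\nu^{-|\alpha|}$ for $|\alpha|\le N$. By \eqref{psibound}, $\chi_\nu\psi$ is $O(m_\nu)$ times a normalized amplitude.

Finally we group the balls by height. Let $\cI_0=\{\nu:h_\nu>1/2\}$, and for $j\ge1$ let $\cI_j=\{\nu:2^{-j-1}<h_\nu\le2^{-j}\}$. Our main estimate is the following.

\begin{prop}\label{mainprop}
Let $d\ge3$ and $p_d(q)<p<\infty$. There is $\eta>0$ such that $\|M_k[\psi]\|_p\lesssim2^{-k\eta}$ for all $k\ge1$.
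\end{prop}

It rests on two further propositions, valid for all $d\ge2$. The first says that balls of small height carry little mass.

\begin{prop}\label{massprop}
The function $\psi$ vanishes almost everywhere outside $U$, and
\[
\sum_{\nu\in\cI_j}m_\nu\lesssim2^{-j(\beta-\eps)},\qquad j\ge0 .
\]
\end{prop}

The second concerns a single ball, and makes no use of the decay of $\mu$.

\begin{prop}\label{ballprop}
Let $\sigma(2)=\frac12$, $\sigma(8)=\frac14-\eps$ and $\sigma(\infty)=0$. Uniformly in $\nu$, in $k\ge1$ and in normalized $a\in C_c^\infty(B_\nu)$,
\[
\|M_k[a]\|_r\lesssim2^{k/r}(1+2^kh_\nu)^{-\sigma(r)},\qquad r\in\{2,8,\infty\}.
\]
\end{prop}

\begin{proof}[Deduction of Proposition \ref{mainprop} from Propositions \ref{massprop} and \ref{ballprop}]
For $d\ge3$ we have $\theta\ge\frac1{2-2q}$. Hence $\beta\le\frac{q(2-2q)}{3-2q}\le\frac14$, the last inequality being equivalent to $(1-2q)(3-4q)\ge0$. Put $b=\beta-\eps$, so that $0<b<\frac14$.

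Let $\psi_j=\sum_{\nu\in\cI_j}\chi_\nu\psi$. Then $\psi=\sum_j\psi_j$ in $L^1$, and the two propositions give
\begin{equation}\label{pieces}
\|M_k[\psi_j]\|_\infty\lesssim2^{-jb},\qquad\|M_k[\psi_j]\|_8\lesssim2^{k(\eps-1/8)}2^{j(1/4-b)} .
\end{equation}

Let $|f|\le\mathbf 1_E$ and $\Omega=\{M_k[\psi]f>\alpha\}$. This set is empty unless $\alpha\lesssim1$, which we assume. By the first bound in \eqref{pieces} there is $J\ge0$ with $2^J\lesssim\alpha^{-1/b}$ and $\sum_{j\ge J}M_k[\psi_j]f\le\alpha/2$. The terms with $j<J$ then sum to more than $\alpha/2$ on $\Omega$. Chebyshev's inequality and the second bound in \eqref{pieces} give
\begin{equation}\label{high}
|\Omega|\lesssim\alpha^{-8}2^{k(8\eps-1)}2^{J(2-8b)}|E|\lesssim2^{-k(1-8\eps)}\alpha^{-2/b}|E| .
\end{equation}
On the other hand, $\mu$ and the measures $y_i\,d\mu(y)$ have decay of order $q$. Plancherel's theorem and \eqref{sobolev} give $\|M_k[\psi]\|_2\lesssim2^{k(1/2-q)}$, and so
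\begin{equation}\label{low}
|\Omega|\lesssim2^{k(1-2q)}\alpha^{-2}|E| .
\end{equation}

Take the geometric mean of \eqref{high} and \eqref{low} with weights $\vartheta$ and $1-\vartheta$. We get $|\Omega|\lesssim2^{-k\eta_1}\alpha^{-p_1}|E|$, where
\[
\eta_1=\vartheta(1-8\eps)-(1-\vartheta)(1-2q),\qquad p_1=2(1-\vartheta)+\frac{2\vartheta}b .
\]
At $\eps=0$ and $\vartheta=\vartheta_0:=\frac{1-2q}{2-2q}$, these expressions are $\eta_1=0$ and
\[
p_1=\frac1{1-q}+\frac{(1-2q)(1+\theta)}{q(1-q)}=p_d(q).
\]
Given $p>p_d(q)$, choose $\vartheta$ slightly larger than $\vartheta_0$, and then $\eps$ small, so that $\eta_1>0$ and $p_1<p$. The sublinear operator $M_k[\psi]$ is then of restricted weak type $(p_1,p_1)$ with constant $O(2^{-k\eta_1/p_1})$. It is also bounded on $L^\infty$, uniformly in $k$. Marcinkiewicz interpolation gives the proposition with $\eta=\eta_1/p$.
\end{proof}

\section{Mass Estimates}\label{masssection}

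In this section we prove Proposition \ref{massprop}. We estimate in turn the set where the Hessian is small, the volume of the balls of a given width, and the mass of one ball.

\subsection{Sublevel sets of the Hessian}
We use an argument from Yomdin's quantitative version of Sard's theorem. It depends on the following fact \cite[Ch.~4]{YoCo04}. Let $V$ be a subset of a cube of side at most $1$ in $\rr^n$, defined by at most $C$ polynomial inequalities of degree at most $C$. Then $V$ has at most $C'$ connected components, and any two points of a component are joined within it by a curve of length at most $C'$. Here $C'$ depends only on $n$ and $C$.

\begin{lem}\label{hessian}
For every $\eps'>0$ and all $0<\delta\le1$,
\[
\int_{\kappa\le\delta}|\psi|^2\,du\lesssim_{\eps'}\delta^{q-\eps'} .
\]
\end{lem}

\begin{proof}
Choose an integer $L\ge n/\eps'$, and cover $\supp\psi$ by $O(\delta^{-\eps'})$ cubes $R$ of side $\delta^{1/L}$. On each cube, $\gamma$ differs in $C^2$ by $O(\delta)$ from a Taylor polynomial $P$ of degree $L+1$. Hence $R\cap\{\kappa\le\delta\}$ is contained in
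\[
V=\Big\{u\in R:\ \sum_{i,j}|\partial_i\partial_jP(u)|^2\le C\delta^2\Big\}.
\]
Fix a point $u_0$ in a component of $V$, and let $\ell$ be the first order Taylor polynomial of $P$ at $u_0$. Integrating $\nabla^2P$ along curves of bounded length shows that $|\nabla(P-\ell)|\lesssim\delta$ on the whole component. A second integration gives $|P-\ell|\lesssim\delta$, and so $|\gamma-\ell|\lesssim\delta$ there. By Lemma \ref{slab}, each of the $O(1)$ components contributes $O(\delta^q)$.
\end{proof}

\subsection{Balls of a given width}
For $h=2^{-j}$ and dyadic $w\le1$, let $\cI_{j,w}$ be the set of $\nu\in\cI_j$ with $w/2<w_\nu\le w$. By \eqref{basic} this set is empty unless $w\gtrsim h^{1/2}$. The next lemma is a variant of an estimate in \cite[\S3]{Oh25}.

\begin{lem}\label{volume}
We have $\sum_{\nu\in\cI_{j,w}}|B_\nu|\lesssim h^{-1/N}w$.
\end{lem}

\begin{proof}
Let $Z$ be the union of these balls. By bounded overlap it suffices to estimate $|Z|$. The set $Z$ lies in a fixed compact set, and $h(u)\approx h$, $w(u)\approx w$ on $Z$ by Lemma \ref{slow}. If $h\gtrsim1$, then $w\gtrsim1$ and there is nothing to prove. If at some $u\in Z$ the minimum in \eqref{wdef} is attained by the first entry, then $h\approx w^N$, and again the bound is trivial.

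So suppose that $h$ is small, and that for each $u\in Z$ there is $3\le k<N$ with $D_k(u)=h(u)w(u)^{-k}$. By \eqref{basic}, there are then a derivative $g=\partial^\alpha\gamma$ with $|\alpha|=k-1$ and an index $i$ such that
\begin{equation}\label{steep}
|g(u)|\lesssim hw^{1-k},\qquad|\partial_ig(u)|\gtrsim hw^{-k}.
\end{equation}
Fix $k,\alpha,i$ and a line parallel to the $i$-th axis. Cut the relevant segment of the line into $O(h^{-1/N})$ intervals of length $h^{1/N}$. On each of them $g$ differs in $C^1$ by $O(h^2)$ from a polynomial $P$ of degree at most $2N$. Both right-hand sides in \eqref{steep} are at least $h$, so \eqref{steep} implies the same inequalities for $P$, with other constants.

On an interval where $P$ is monotone, the integral of $|P'|$ over the set $\{|P|\lesssim hw^{1-k}\}$ is $O(hw^{1-k})$. Thus the two inequalities hold simultaneously on a set of length $O(w)$. Summing over the intervals and applying Fubini's theorem finishes the proof.
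\end{proof}

\subsection{The mass of one ball}
Unlike a curved union of balls, a single ball does inherit the decay of $\mu$.

\begin{lem}\label{oneball}
We have $m_\nu\lesssim h_\nu^q$ for all $\nu$.
\end{lem}

\begin{proof}
Let $\ell$ be the first order Taylor polynomial of $\gamma$ at $u_\nu$. Let $\zeta\ge0$ be a standard bump function supported in $2B_\nu$ and equal to $1$ on $B_\nu$. Put
\[
a=\zeta\,\bar\psi\,e^{i(\gamma-\ell)/h_\nu}.
\]
By Lemma \ref{slow} and \eqref{psibound}, $|\partial^\alpha a|\lesssim m_\nu|B_\nu|^{-1}w_\nu^{-|\alpha|}$ for $|\alpha|\le n+1$. Since $\|\widehat a\|_1$ is unchanged by translating and dilating $a$, it follows that $\|\widehat a\|_1\lesssim m_\nu/|B_\nu|$. The Cauchy--Schwarz inequality and \eqref{wiener} with $\tau=1/h_\nu$ give
\[
\Big(\int_{B_\nu}|\psi|\Big)^2\le|B_\nu|\int\zeta|\psi|^2\lesssim m_\nu h_\nu^q .
\]
Also $(h_\nu|B_\nu|)^2\lesssim m_\nu h_\nu^q$, because $h_\nu|B_\nu|\le m_\nu$ and $h_\nu|B_\nu|\lesssim h_\nu^q$. Hence $m_\nu^2\lesssim m_\nu h_\nu^q$.
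\end{proof}

\subsection{Proof of Proposition \ref{massprop}}
Letting $\delta\to0$ in Lemma \ref{hessian} shows that $\psi=0$ almost everywhere on $\{\kappa=0\}$.

Let $h=2^{-j}$ and $m=\sum_{\nu\in\cI_{j,w}}m_\nu$. By Lemma \ref{volume}, the set $\cI_{j,w}$ has $O(h^{-1/N}w^{1-n})$ elements. So Lemma \ref{oneball} gives
\begin{equation}\label{first}
m\lesssim h^{q-1/N}w^{2-d}.
\end{equation}
On the other hand, $\kappa\lesssim hw^{-2}$ on these balls. Apply the Cauchy--Schwarz inequality on their union, together with Lemma \ref{volume} and Lemma \ref{hessian} with $\eps'=1/N$. (The latter extends trivially to bounded $\delta\ge1$.) This gives
\begin{equation}\label{second}
m\lesssim\big(hw^{-2}\big)^{\frac12(q-\frac1N)}\big(h^{-1/N}w\big)^{\frac12}+h^{1-1/N}w\lesssim h^{q/2-1/N}w^{1/2-q}.
\end{equation}

If $d=2$, then $\beta=q$ and \eqref{first} reads $m\lesssim h^{\beta-1/N}$. If $d\ge3$, take the geometric mean of \eqref{first} and \eqref{second} with weights $s$ and $1-s$, where $s=\frac{1-2q}{2d-3-2q}$. The powers of $w$ cancel, and
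\[
\frac q2(1+s)=q\,\frac{d-1-2q}{2d-3-2q}=\beta .
\]
Thus $m\lesssim h^{\beta-1/N}$ in every dimension. Only $O(j+1)$ values of $w$ occur, and $1/N\le\eps/2$, so the proposition follows. \qed

\section{Local Smoothing on a Ball}\label{decouplingsection}

We prove Proposition \ref{ballprop} by slicing $B_\nu$ into plane curves, as in \cite{So95}. For these curves we use the sharp local smoothing estimate that follows from decoupling for cones \cite{Wo00,PrSe07,BoDe15}. The form below, which is uniform in the curve, is the case $d=k=2$, $p=8$ of \cite[Theorem 2.1]{Oh25}, summed over dyadic frequencies $\gtrsim\Lambda$.

\begin{thm}\label{smoothing}
For each $\eps>0$ there is an integer $N_0=N_0(\eps)$ with the following property. Let $g$ be smooth and real on $[-1,1]$, with $|g''|\ge C_1^{-1}$ and $\|g\|_{C^{N_0}}\le C_1$, and let $b\in C_c^\infty((-1,1))$. If $F$ is a Schwartz function on $\rr^2$ and $\widehat F(\zeta)=0$ for $|\zeta|<\Lambda$, then
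\[
\Big\|\int F\big(z-t(s,g(s))\big)b(s)\,ds\Big\|_{L^8(\rr^2\times[1,2])}\le C(\eps,C_1)(1+\Lambda)^{-\frac14+\eps}\|b\|_{C^{N_0}}\|F\|_8 .
\]
\end{thm}

\begin{proof}[Proof of Proposition \ref{ballprop}]
The case $r=\infty$ is immediate from $\|a\|_1\le1$. Let $r\in\{2,8\}$, and write $h=h_\nu$, $w=w_\nu$. Each $\Gamma_ia$ is a bounded multiple of a normalized amplitude. By \eqref{sobolev} it therefore suffices to show that
\begin{equation}\label{spacetime}
\|\cA_t[a]P_kf\|_{L^r(\rr^d\times[1,2])}\lesssim(1+2^kh)^{-\sigma(r)}\|f\|_r .
\end{equation}
Using a smooth homogeneous partition of unity, write $P_k=P_k'+P_k''$. Here the multiplier of $P_k'$ is supported where $|\xi'|\le4A|\xi_d|$, that of $P_k''$ is supported where $|\xi'|\ge2A|\xi_d|$, and both kernels are bounded in $L^1$ uniformly in $k$.

On the frequency support of $P_k''$ we have $|\nabla_u(\xi\cdot\Gamma)|\gtrsim2^k$. One integration by parts and Plancherel's theorem give $\|\cA_t[a]P_k''\|_2\lesssim(1+2^kw)^{-1}$ for $1\le t\le2$. Interpolation with $L^\infty$ gives the bound $(1+2^kw)^{-2/r}$ on $L^r$. This is acceptable in \eqref{spacetime}, since $w\gtrsim h$ and $2/r\ge\sigma(r)$.

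It remains to treat $f'=P_k'f$, whose frequencies satisfy $|\xi_d|\gtrsim2^k$. Choose a unit vector $e$ with $|\partial_e^2\gamma(u_\nu)|=\kappa(u_\nu)$, and put $\rho=w/20$. Write $u=v+\rho se$, with $v\in B_\nu\cap(u_\nu+e^\perp)$ and $|s|\le1$. These points cover $B_\nu$ and lie in $2B_\nu$. For fixed $v$,
\[
\Gamma(v+\rho se)=\Gamma(v)+sV_1+g(s)V_2,
\]
where $V_1=\rho(e,\partial_e\gamma(v))$, $V_2=(0,\dots,0,h)$, and
\[
g(s)=h^{-1}\big(\gamma(v+\rho se)-\gamma(v)-\rho s\,\partial_e\gamma(v)\big).
\]
By Lemma \ref{slow}, $|g''|\approx1$ and $\|g\|_{C^N}\lesssim1$, uniformly in $\nu$ and $v$. The function $b(s)=|B_\nu|\,a(v+\rho se)$ has compact support in $(-1,1)$ and satisfies $\|b\|_{C^N}\lesssim1$. Since $\rho\int dv\approx|B_\nu|$, Minkowski's inequality reduces \eqref{spacetime} to the same bound for
\[
\int f'\big(x-t\Gamma(v)-t(sV_1+g(s)V_2)\big)b(s)\,ds .
\]

For each $t$, the translation by $t\Gamma(v)$ preserves the $L^r$ norm in $x$, so we may drop it. The remaining operator acts separately on each plane $y+\operatorname{span}(V_1,V_2)$. The Fourier transform of $F(z)=f'(y+z_1V_1+z_2V_2)$ is supported where $|\zeta_2|\gtrsim2^kh$. For $r=8$, Theorem \ref{smoothing} gives the required bound on each plane. For $r=2$ it follows from van der Corput's lemma and Plancherel's theorem. Integrating the $r$-th powers over all the planes proves \eqref{spacetime}.
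\end{proof}

\section{$L^p$ Maximal Estimates}\label{conclusion}

We can now prove Theorem \ref{posthm}. The case $p=\infty$ is trivial.

For part (a), let $1/\beta<p<\infty$, so that $p>2$. Choose $\eps$ so small that $\beta-\eps>1/p$. In Proposition \ref{ballprop} we have $\sigma(r)=1/r$ for $r=2,\infty$, while $\sigma(8)>1/8$. Interpolation therefore gives some $\sigma>1/p$ such that
\[
\|M_k[a]\|_p\lesssim2^{k/p}(1+2^kh_\nu)^{-\sigma}
\]
for all normalized $a\in C_c^\infty(B_\nu)$. Summing in $k$ and using \eqref{global}, we obtain $\|\cM[a]\|_p\lesssim h_\nu^{-1/p}$. By \eqref{psibound} and the first assertion of Proposition \ref{massprop},
\[
|\psi|\lesssim\sum_\nu m_\nu\frac{\chi_\nu}{|B_\nu|}\qquad\text{almost everywhere.}
\]
Each $\chi_\nu/|B_\nu|$ is nonnegative and is a bounded multiple of a normalized amplitude. Hence Proposition \ref{massprop} gives
\[
\|\cM_{|\mu|}\|_p\lesssim\sum_\nu m_\nu h_\nu^{-1/p}\lesssim\sum_{j\ge0}2^{-j(\beta-\eps-1/p)}<\infty .
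\]

When $d=2$, part (b) follows from part (a), since $\cM_\mu f\le\cM_{|\mu|}|f|$ and $p_2(q)=1/q$. When $d\ge3$, it follows by inserting Proposition \ref{mainprop} in \eqref{global}. \qed

\begin{thebibliography}{99}

\bibitem{Bo86} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{BoDe15} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. (2) \textbf{182} (2015), 351--389.

\bibitem{CaChWr99} A. Carbery, M. Christ and J. Wright, \emph{Multidimensional van der Corput and sublevel set estimates}, J. Amer. Math. Soc. \textbf{12} (1999), 981--1015.

\bibitem{Gr81} A. Greenleaf, \emph{Principal curvature and harmonic analysis}, Indiana Univ. Math. J. \textbf{30} (1981), 519--537.

\bibitem{Ho90} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

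\bibitem{IkKeMu10} I. A. Ikromov, M. Kempe and D. M\"uller, \emph{Estimates for maximal functions associated with hypersurfaces in $\rr^3$ and related problems of harmonic analysis}, Acta Math. \textbf{204} (2010), 151--271.

\bibitem{IkTo26} I. A. Ikromov and G. Toshpulatov, \emph{Sharp estimates for the Fourier transform of surface-carried measures and maximal operators associated with hypersurfaces in $\rr^4$ with vanishing Gaussian curvature}, arXiv:2602.18163.

\bibitem{Io94} A. Iosevich, \emph{Maximal operators associated to families of flat curves in the plane}, Duke Math. J. \textbf{76} (1994), 633--644.

\bibitem{IoSa97} A. Iosevich and E. Sawyer, \emph{Maximal averages over surfaces}, Adv. Math. \textbf{132} (1997), 46--119.

\bibitem{Oh25} S. Oh, \emph{Maximal estimates for averages over degenerate hypersurfaces}, arXiv:2501.00858.

\bibitem{PrSe07} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007), 61--103.

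\bibitem{Ru86} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. \textbf{53} (1986), 395--404.

\bibitem{So95} C. D. Sogge, \emph{Maximal operators associated to hypersurfaces with one nonvanishing principal curvature}, Fourier analysis and partial differential equations (Miraflores de la Sierra, 1992), CRC Press, 1995, 317--323.

\bibitem{SoSt85} C. D. Sogge and E. M. Stein, \emph{Averages of functions over hypersurfaces in $\rr^n$}, Invent. Math. \textbf{82} (1985), 543--556.

\bibitem{St76} E. M. Stein, \emph{Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{St93} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{Wo00} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. \textbf{10} (2000), 1237--1288.

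\bibitem{YoCo04} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
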